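\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A fully nonlinear inverse source problem]{A short proof of uniqueness in an inverse source problem for a fully nonlinear elliptic equation}
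\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse source problem, Hessian equations, Calder\'on problem, Liouville theorem.}
\subjclass[2020]{35R30, 35J60, 30G20}

\begin{document}

\begin{abstract}
C.-L.~Lin, Y.-H.~Lin and J.-N.~Wang proved that the Dirichlet-to-Neumann map of a homogeneous planar Hessian equation $F(D^2u)=f$ determines the source $f$. Their proof quotes a Calder\'on-type theorem for the linearized equation, and then removes a conformal factor by a second linearization and Runge approximation.

We give a short proof that linearizes once and quotes no result on inverse problems. The linearized coefficients are recovered, up to the conformal factor, by two applications of an elementary Liouville lemma. The factor is then removed by one integration by parts. The non-proportionality condition on $F$ and the simple connectedness of the domain are not needed.
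\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the recovery of the source in a fully nonlinear elliptic equation from boundary measurements. One may think of the source as a load hidden inside a body, which is probed by imposing a state on the boundary and recording the resulting flux. The model is
\begin{equation}\label{eq:main}
\begin{cases}
F(D^2u)=f&\text{in }\Omega,\\
u=\varphi&\text{on }\p\Omega,
\end{cases}
\end{equation}
on a bounded smooth domain $\Omega\subset\R^2$, with $0<f\in C^\infty(\overline\Omega)$.

Fix an open convex cone $\Gamma\subset\R^2$ with vertex $0$ that contains the positive quadrant and is invariant under exchange of the coordinates. A symmetric matrix $M$ is \emph{admissible} if its pair of eigenvalues $\lambda(M)$ lies in $\Gamma$. A function $u\in C^2(\overline\Omega)$ is admissible if $D^2u$ is admissible throughout $\overline\Omega$. The nonlinearity is $F(M)=\widetilde f(\lambda(M))$, for a symmetric function $\widetilde f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$. For the direct problem we adopt the hypotheses of Caffarelli, Nirenberg and Spruck \cite{CNS85}.

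\begin{assumption}\label{ass:direct}~
\begin{enumerate}[(i)]
\item $\p\widetilde f/\p\lambda_1$ and $\p\widetilde f/\p\lambda_2$ are positive in $\Gamma$.
\item $\widetilde f$ is concave.
\item There is $\overline f_0\in(0,\min_{\overline\Omega}f)$ with $\limsup_{\lambda\to\lambda_0}\widetilde f(\lambda)\le\overline f_0$ for every $\lambda_0\in\p\Gamma$.
\item Given $C>0$ and a compact $K\subset\Gamma$, there is $R>0$ with $\widetilde f(\lambda_1,\lambda_2+R)\ge C$ on $K$, and there is $R'>0$ with $\widetilde f(R'\lambda)\ge C$ on $K$.
\item For some $R>0$, the curvature $\kappa$ of $\p\Omega$ with respect to the inner normal satisfies $(\kappa,R)\in\Gamma$ everywhere on $\p\Omega$.
\end{enumerate}
\end{assumption}

By (i), the symmetric matrix $DF(M)$ is positive definite for admissible $M$. By \cite[Theorem~2]{CNS85}, for each $\varphi\in C^\infty(\p\Omega)$ problem \eqref{eq:main} has exactly one admissible solution $u_\varphi$, and $u_\varphi\in C^\infty(\overline\Omega)$. This defines the Dirichlet-to-Neumann (DN) map
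\[
\Lambda_f(\varphi):=\p_\nu u_\varphi|_{\p\Omega},\qquad\varphi\in C^\infty(\p\Omega),
\]
where $\nu$ is the outer unit normal. Conditions (ii)--(v) play no further role. The question is the following.
\begin{enumerate}
\item[\textbf{(IP)}] Does $\Lambda_f$ determine $f$?
\end{enumerate}

For the Laplacian it does not, since $f$ and $f+\Delta\psi$ give the same measurements whenever $\psi\in C_c^\infty(\Omega)$. We therefore need conditions that make $F$ nonlinear.

\begin{assumption}\label{ass:inverse}~
\begin{enumerate}[(i)]
\item There is $m>0$, $m\ne1$, such that $F(tM)=t^mF(M)$ whenever $t>0$ and $M$ is admissible.
\item The map $M\mapsto DF(M)$ is one-to-one on admissible matrices.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary, and let $f_1,f_2\in C^\infty(\overline\Omega)$ be positive, with $f_1=f_2$ on $\p\Omega$. Suppose that Assumption~\ref{ass:direct} holds for both sources and that $F$ satisfies Assumption~\ref{ass:inverse}. If $\Lambda_{f_1}=\Lambda_{f_2}$, then $f_1=f_2$ in $\overline\Omega$.
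\end{theorem}

This contains the main theorem of C.-L.~Lin, Y.-H.~Lin and J.-N.~Wang \cite{LLW26}. They assume in addition that $\Omega$ is simply connected and that $D^2F(M)$ is never a multiple of $DF(M)\otimes DF(M)$. The proof below uses only $\Lambda_f(0)$ and the first derivative of $\Lambda_f$ at $0$.

\begin{example}\label{ex}
For $0<\theta<1/2$ and $\gamma>0$, the nonlinearities $(\det M)^\theta$ and $\big((\tr M)^2+\gamma\det M\big)^\theta$ satisfy the conditions on $F$ in their natural cones; see \cite{LLW26}. In the second case an admissible matrix may be singular or indefinite.
\end{example}

Most of the proof is devoted to the following linear statement. We write $A:B=\sum_{i,j}A_{ij}B_{ij}$.

\begin{proposition}[Recovery up to a conformal factor]\label{prop:linear}
Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary. Let $A_1,A_2$ be smooth, symmetric, positive definite matrix fields on $\overline\Omega$ that agree on $\p\Omega$. Suppose that for every $h\in C^\infty(\p\Omega)$ the solutions of
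\begin{equation}\label{eq:linear}
A_j:D^2v_j=0\ \text{ in }\Omega,\qquad v_j=h\ \text{ on }\p\Omega,\qquad j=1,2,
\end{equation}
satisfy $\p_\nu v_1=\p_\nu v_2$ on $\p\Omega$. Then $A_1=cA_2$ for a positive function $c$ on $\overline\Omega$.
\end{proposition}

This is a form of a theorem of Liimatainen and Y.-H.~Lin \cite[Theorem~1.4]{LL25}, which \cite{LLW26} quotes without proof. Here it is proved in full.

\bigskip

\noindent\textbf{Ideas of the proof.}
In isothermal coordinates, the gradient $(p,q)$ of a solution of $A:D^2v=0$ satisfies a first order equation $\db p+\sigma\,\db q=0$. Bounded entire solutions of any such equation are constant, and we use this Liouville property twice.

First, the equation has solutions of size comparable to $|e^{kz}|$, uniformly in $z,k\in\C$. As functions of $k$, they satisfy a differential equation that is determined by the boundary data. When the solutions for $A_2$ are expanded in those for $A_1$, the coefficients are bounded and solve an equation of the above form \emph{in the $k$-plane}. So they are constant, and their values at $k=0$ give $\sigma_1=\sigma_2$. No asymptotic expansion as $k\to\infty$ and no estimate of a scattering transform is required. Second, the difference of the two inverse coordinate maps is also a bounded solution of such an equation, and so it vanishes. This proves Proposition~\ref{prop:linear}.

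As in \cite{LLW26}, it follows that the two background solutions satisfy $D^2u_1=tD^2u_2$ for a scalar function $t$. Since both matrices $D^2u_j$ are Hessians, $(t-1)^2\Delta u_2$ is the divergence of a vector field that vanishes on $\p\Omega$. Admissibility gives $\Delta u_2>0$, so $t=1$. This replaces the second linearization, the construction of solutions with spanning Hessians, the Runge approximation and the unique continuation argument of \cite{LLW26}.

\bigskip

\noindent\textbf{Earlier literature.}
Linearizing a nonlinear DN map is an idea of Isakov \cite{Isa93}. For the planar Monge--Amp\`ere equation, the source problem was solved in \cite{LL25}. Uhlmann and Zimmermann \cite{UZ26} gave a proof from the first linearization, using the divergence structure of that equation and the anisotropic conductivity theorem of \cite{APL05}. C\^arstea and Ghosh \cite{CG26} used large boundary values to reduce the Monge--Amp\`ere problem to the X-ray transform, and Y.-H.~Lin \cite{Lin26} studied $k$-Hessian equations in a similar way. These works concern specific nonlinearities. The general class above was introduced in \cite{LLW26}, from which we take the boundary determination and the passage from proportional coefficients to proportional Hessians. Both are reproved below.

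The observation that the symmetry of third derivatives determines a conformal factor between two \emph{positive definite} Hessians is due to Liimatainen and Lin \cite[Remark~9.1]{LL25}. Our last step starts from it. The integral identity \eqref{eq:final} extends it to Hessians that may be singular, as in Example~\ref{ex}.

In \cite{LL25} the linear theorem is deduced from the solution of the planar inverse problem for a metric and a vector field. Our direct proof borrows methods, but no theorems, from the literature on the planar Calder\'on problem. The similarity principle and the expansion in a generating pair belong to the theory of Bers and Vekua \cite{Ber53,Vek62}. Isothermal coordinates were used by Sylvester \cite{Syl90} and in \cite{APL05}. The equation in $k$ is the $\db$-equation of inverse scattering, used by Nachman \cite{Nac96}, by Brown and Uhlmann \cite{BU97} for a first order system, and by Cheng and Yamamoto \cite{CY04} for convection terms. Closest to our argument is the transport matrix of Astala and P\"aiv\"arinta \cite{AP06}, which relates the exponential solutions at two points and satisfies a Beltrami equation in $k$; see also \cite{Har26} for a recent proof of their theorem. We form such a matrix for two equations at the same point. For Lipschitz coefficients it is bounded, so Liouville's theorem takes the place of their growth estimates and degree argument.

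\bigskip

\noindent\textbf{Organization of the article.}
Section~\ref{sec:prel} lists the classical facts that we quote and proves the Liouville lemma. Section~\ref{sec:exp} treats the exponential solutions. Section~\ref{sec:first} linearizes the DN map and proves Proposition~\ref{prop:linear}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:inverse}.

\section{Preliminaries}\label{sec:prel}

We identify $\R^2$ with $\C$ and write $\p=\frac12(\p_1-i\p_2)$ and $\db=\frac12(\p_1+i\p_2)$. The space of bounded continuous complex functions on $\C$ is denoted by $C_b$.

\subsection{Classical tools}

Besides the inverse function theorem, the Fredholm alternative and Weyl's lemma, we use three textbook facts.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{The Dirichlet problem} \cite[Theorems~6.14 and~9.15]{GT01}. Let $A$ be smooth, symmetric and positive definite on $\overline\Omega$, and let $0<\alpha<1$. Then $v\mapsto(A:D^2v,\,v|_{\p\Omega})$ is an isomorphism from $C^{2,\alpha}(\overline\Omega)$ onto $C^\alpha(\overline\Omega)\times C^{2,\alpha}(\p\Omega)$, and from $H^2(\Omega)$ onto $L^2(\Omega)\times H^{3/2}(\p\Omega)$.

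\item\label{P2} \emph{The Cauchy transform} \cite[Chapter~4]{AIM09}. For a closed disc $K$ and $g\in L^\infty(K)$, extended by zero, put
\[
\cC g(z)=\frac1\pi\int_K\frac{g(y)}{z-y}\,dy_1dy_2.
\]
The operator $\cC$ is continuous from $L^\infty(K)$ to $H^1_{\rm loc}(\C)$ and compact from $L^\infty(K)$ to $C_b$. Moreover $\db\,\cC g=g$, and $z\,\cC g(z)$ has a finite limit as $z\to\infty$.

\item\label{P3} \emph{Isothermal coordinates} \cite[Chapter~V]{Ahl06}, \cite[Chapter~5]{AIM09}. If $\mu$ is Lipschitz and compactly supported, with $\sup|\mu|<1$, then there is a $C^1$ diffeomorphism $\Phi$ of $\C$ such that $\db\Phi=\mu\,\p\Phi$ and $\Phi(x)-x\to0$ as $x\to\infty$.
\end{enumerate}

\subsection{A Liouville lemma}

\begin{definition}
Let $\sigma:\C\to\C$ be continuous. A \emph{$\sigma$-pair} is a pair $(p,q)$ of real functions in $H^1_{\rm loc}(\C)$ such that
\[
\db p+\sigma\,\db q=0\quad\text{a.e. in }\C.
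\]
\end{definition}

The following is the classical Liouville theorem for quasiregular maps, in the form that we need.

\begin{lemma}\label{lem:liouville}
If $|\im\sigma|\ge\delta>0$ in $\C$, then every bounded $\sigma$-pair is constant.
\end{lemma}

\begin{proof}
The equation gives
\[
\p_1p\,\p_2q-\p_2p\,\p_1q=4\im\big(\overline{\db p}\;\db q\big)=(\im\sigma)|\nabla q|^2,
\]
and $\im\sigma$ has a fixed sign by continuity. For a compactly supported real Lipschitz function $\eta$ we have $\int d(\eta^2p)\wedge dq=0$. Hence
\[
\delta\|\eta\nabla q\|_{L^2}^2\le\Big|\int\eta^2\,dp\wedge dq\Big|
=2\Big|\int\eta p\,d\eta\wedge dq\Big|
\le2\|p\|_{L^\infty}\|\nabla\eta\|_{L^2}\|\eta\nabla q\|_{L^2}.
\]
Take $\eta=1$ for $|z|\le R$, $\eta=2-\log|z|/\log R$ for $R\le|z|\le R^2$, and $\eta=0$ elsewhere. Then $\|\nabla\eta\|_{L^2}^2=2\pi/\log R$. Letting $R\to\infty$ gives $\nabla q=0$, and the equation then gives $\nabla p=0$.
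\end{proof}

\section{The exponential solutions}\label{sec:exp}

In this section the coefficients satisfy
\begin{equation}\label{eq:sigma}
\sigma\text{ is Lipschitz},\qquad\im\sigma<0,\qquad\sigma=-i\text{ outside a closed disc }K.
\end{equation}
Thus $p-iq$ is holomorphic outside $K$ for every $\sigma$-pair. We write $k=k_1+ik_2$.

\begin{lemma}\label{lem:exp}
Assume \eqref{eq:sigma}. For all $a,k\in\C$ there is exactly one $\sigma$-pair $U_a(\cdot,k)=(p_a,q_a)$ such that
\begin{equation}\label{eq:normal}
e^{-kz}(p_a-iq_a)\to a\quad\text{as }z\to\infty.
\end{equation}
It is real-linear in $a$, continuous in $z$ and smooth in $k$. There is a constant $C$, independent of $a$, $z$ and $k$, such that
\begin{equation}\label{eq:size}
C^{-1}|a|\,|e^{kz}|\le|U_a(z,k)|\le C|a|\,|e^{kz}|.
\end{equation}
Finally, there are real-linear maps $T_k:\C\to\C$, independent of $z$, such that
\begin{equation}\label{eq:k}
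\p_{k_1}U_a+\p_{k_2}U_{ia}=U_{T_ka}.
\end{equation}
\end{lemma}

\begin{proof}
The formula $w=p+\sigma q$ identifies real pairs in $H^1_{\rm loc}$ with complex functions in $H^1_{\rm loc}$. Here $q=\im w/\im\sigma$, and $|w|$ is uniformly comparable to $|(p,q)|$. By the product rule, $(p,q)$ is a $\sigma$-pair if and only if
\begin{equation}\label{eq:w}
\db w=b\im w,\qquad b:=\frac{\db\sigma}{\im\sigma}\in L^\infty(K).
\end{equation}
With $w=e^{kz}n$, conditions \eqref{eq:w} and \eqref{eq:normal} become
\begin{equation}\label{eq:n}
\db n=B_kn:=b\,e^{-kz}\im(e^{kz}n),\qquad n(z)\to a\ \text{ as }z\to\infty.
\end{equation}

\emph{Uniqueness and size.} Let $n\in H^1_{\rm loc}$ solve \eqref{eq:n}. Since $|B_kn|\le|b||n|$, we can write $B_kn=\beta n$ with $|\beta|\le|b|$. The function $ne^{-\cC\beta}$ is annihilated by $\db$, so it is entire, and it tends to $a$ at infinity. Therefore
\[
n=a\,e^{\cC\beta}.
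\]
Since $\|\cC\beta\|_{L^\infty}\le C_K\|b\|_{L^\infty}$, this gives \eqref{eq:size}. The case $a=0$ gives uniqueness.

\emph{Existence.} The real-linear operator $B_k:C_b\to L^\infty(K)$ depends smoothly on $k$ in operator norm, and $\cC B_k$ is compact on $C_b$ by \ref{P2}. Any solution of $(I-\cC B_k)n=a$ solves \eqref{eq:n}. Hence $I-\cC B_k$ is injective, and so it is invertible. The required solution is
\[
n_a=(I-\cC B_k)^{-1}a=a+\cC g_a,\qquad g_a:=B_kn_a.
\]
It is real-linear in $a$. The map $k\mapsto g_a\in L^\infty(K)$ is smooth, so $k\mapsto n_a$ is smooth with values in $C_b$ and in $H^1_{\rm loc}$.

\emph{The equation in $k$.} Put $w_a=e^{kz}n_a$. Equation \eqref{eq:w} is real-linear and does not contain $k$, so it is also satisfied by
\[
\p_{k_1}w_a+\p_{k_2}w_{ia}
=e^{kz}\Big[z\,\cC(g_a+ig_{ia})+\cC(\p_{k_1}g_a+\p_{k_2}g_{ia})\Big].
\]
Here the two terms $za$ and $iz\cdot ia$ have cancelled. By \ref{P2} the bracket has a finite limit as $z\to\infty$. This limit is real-linear in $a$, and we call it $T_ka$. By uniqueness the displayed function is $w_{T_ka}$, which proves \eqref{eq:k}.
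\end{proof}

The next lemma is the heart of the proof. A superscript $(j)$ marks the objects belonging to $\sigma_j$.

\begin{lemma}\label{lem:compare}
Let $\sigma_1,\sigma_2$ satisfy \eqref{eq:sigma}. If $T_k^{(1)}=T_k^{(2)}$ for all $k\in\C$, then $\sigma_1=\sigma_2$.
\end{lemma}

\begin{proof}
Fix $z\in\C$, and let $C$ serve in \eqref{eq:size} for both coefficients. By real-linearity in $a$, there are smooth complex functions $P_j,Q_j$ of $k$ such that
\[
U_a^{(j)}(z,k)=\big(\re(aP_j(k)),\,\re(aQ_j(k))\big).
\]
Since $\p_{k_1}\re(a\psi)+\p_{k_2}\re(ia\psi)=2\re(a\,\db_k\psi)$, identity \eqref{eq:k} says that all four functions $P_1,Q_1,P_2,Q_2$ solve the same equation
\begin{equation}\label{eq:dbar}
\db_k\psi=S_k\psi.
\end{equation}
Here $S_k:\C\to\C$ is the real-linear map defined by $2\re(aS_k\psi)=\re(\psi\,T_ka)$ for all $a,\psi\in\C$.

The transpose of the real $2\times2$ matrix of $a\mapsto U^{(j)}_a(z,k)$ sends $(r,s)\in\R^2$ to the complex conjugate of $rP_j+sQ_j$. A square matrix and its transpose have the same singular values, so \eqref{eq:size} gives
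\begin{equation}\label{eq:basis}
C^{-1}|(r,s)|\,|e^{kz}|\le|rP_j+sQ_j|\le C|(r,s)|\,|e^{kz}|,\qquad r,s\in\R.
\end{equation}
In particular $P_1,Q_1$ form a real basis of $\C$ for each $k$, and $\rho:=Q_1/P_1$ satisfies
\[
|\im\rho|=\min_{r\in\R}\frac{|rP_1+Q_1|}{|P_1|}\ge C^{-2}.
\]

Let $\psi$ be either $P_2-P_1$ or $Q_2-Q_1$, and write $\psi=rP_1+sQ_1$ with smooth real functions $r,s$ of $k$. By \eqref{eq:basis}, $|(r,s)|\le2C^2$. Since $\psi,P_1,Q_1$ solve \eqref{eq:dbar} and $S_k$ is real-linear,
\[
0=\db_k\psi-S_k\psi=P_1\,\db_kr+Q_1\,\db_ks.
\]
Thus $(r,s)$ is a bounded $\rho$-pair in the $k$-plane, and it is constant by Lemma~\ref{lem:liouville}. At $k=0$, uniqueness in Lemma~\ref{lem:exp} shows that $U_a^{(j)}$ is the constant pair $(\re a,-\im a)$ for both $j$. Hence $\psi(0)=0$, and so $\psi\equiv0$. As $z$ was arbitrary, $U_a^{(1)}=U_a^{(2)}$.

Fix $a\neq0$ and call this common pair $(p,q)$. Subtracting its two equations gives $(\sigma_1-\sigma_2)\,\db q=0$. Suppose that $\sigma_1-\sigma_2$ has no zero in some disc $D$. Then $q$, and hence $p$, is constant in $D$ for every $k$. By \eqref{eq:size}, $|e^{k(z-z')}|\le C^2$ for all $z,z'\in D$ and all $k\in\C$, which is impossible.
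\end{proof}

\section{The first linearization}\label{sec:first}

\subsection{Boundary determination and the linearized data}

In the setting of Theorem~\ref{thm:main}, let $u_j\in C^\infty(\overline\Omega)$ be the admissible solution of
\begin{equation}\label{eq:background}
F(D^2u_j)=f_j\ \text{ in }\Omega,\qquad u_j=0\ \text{ on }\p\Omega,\qquad j=1,2.
\end{equation}

\begin{lemma}\label{lem:linearize}
Under the hypotheses of Theorem~\ref{thm:main}, the matrix fields $A_j:=DF(D^2u_j)$ satisfy the hypotheses of Proposition~\ref{prop:linear}.
\end{lemma}

\begin{proof}
Since $\Lambda_{f_1}(0)=\Lambda_{f_2}(0)$, the gradient of $u_1-u_2$ vanishes on $\p\Omega$. Differentiating along the boundary, we find that at any boundary point $D^2u_1-D^2u_2=s\,\nu\otimes\nu$ for some $s\in\R$. We may assume $s\ge0$, by exchanging the indices. Then the ordered eigenvalues of $D^2u_1$ are at least those of $D^2u_2$, and the two differences add up to $s$. If $s>0$, Assumption~\ref{ass:direct}(i) and the convexity of $\Gamma$ would give $f_1>f_2$ at this point. Hence $s=0$, and $A_1=A_2$ on $\p\Omega$.

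Functions close to $u_j$ in $C^{2,\alpha}(\overline\Omega)$ are admissible. On such functions, $u\mapsto(F(D^2u),u|_{\p\Omega})$ is a smooth map into $C^\alpha(\overline\Omega)\times C^{2,\alpha}(\p\Omega)$. Its derivative at $u_j$ is the isomorphism \ref{P1} with $A=A_j$. By the inverse function theorem, the admissible solution with source $f_j$ and boundary value $\varepsilon h$ is differentiable in $C^{2,\alpha}(\overline\Omega)$ at $\varepsilon=0$, and its derivative is the solution $v_j$ of \eqref{eq:linear}. Differentiating $\Lambda_{f_1}(\varepsilon h)=\Lambda_{f_2}(\varepsilon h)$ gives $\p_\nu v_1=\p_\nu v_2$.
\end{proof}

\subsection{Interior recovery up to a conformal factor}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
After dividing $A_j$ by its upper left entry, we can write
\[
A_j=\begin{pmatrix}1&\re\tau_j\\ \re\tau_j&|\tau_j|^2\end{pmatrix},
\qquad\tau_j\in C^\infty(\overline\Omega),\quad\im\tau_j>0.
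\]
We must show that $\tau_1=\tau_2$. Extend $\tau_1$ smoothly to the plane, with $\im\tau_1>0$ everywhere and $\tau_1=i$ outside a disc. Put $\tau_2=\tau_1$ outside $\Omega$. Since $\tau_1=\tau_2$ on $\p\Omega$, both functions are Lipschitz. This also extends $A_1$ and $A_2$.

\smallskip
\emph{Step 1. Isothermal coordinates.} We omit the index $j$ in this step. Let $X=\p_1+\tau\p_2$. For a real vector field $V=(V_1,V_2)\in H^1_{\rm loc}(\R^2)$,
\[
XV_1+\overline\tau\,XV_2=A:DV+i(\im\tau)(\p_2V_1-\p_1V_2).
\]
This expression vanishes if and only if $V=\nabla v$ for some $v\in H^2_{\rm loc}(\R^2)$ with $A:D^2v=0$. We call such a $v$ an entire solution.

We have $X=(1-i\tau)(\db-\mu\p)$ with $\mu=(\tau-i)/(\tau+i)$. So \ref{P3} provides a $C^1$ diffeomorphism $\Phi$ with $X\Phi=0$ and $\Phi(x)-x\to0$ at infinity. By the chain rule,
\[
X(g\circ\Phi)=(X\overline\Phi)\,(\db g)\circ\Phi,\qquad g\in H^1_{\rm loc},
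\]
and $X\overline\Phi\ne0$ because $D\Phi$ is invertible. Put
\[
\Psi:=\Phi^{-1},\qquad\sigma:=\overline\tau\circ\Psi.
\]
Then $\sigma$ satisfies \eqref{eq:sigma}, and we obtain two conclusions.
\begin{enumerate}[(a)]
\item $U$ is a $\sigma$-pair if and only if $U\circ\Phi$ is the gradient of an entire solution.
\item $(\im\Psi,\re\Psi)$ is a $(-\overline\sigma)$-pair, because $Xx_2-\tau Xx_1=0$.
\end{enumerate}

\smallskip
\emph{Step 2. $\sigma_1=\sigma_2$.} Let $V_a^{(j)}(x,k):=U_a^{(j)}(\Phi_j(x),k)$. By (a), Lemma~\ref{lem:exp} and the normalization of $\Phi_j$, this is the only gradient $V$ of an entire solution for $A_j$ such that
\begin{equation}\label{eq:normalx}
e^{-k(x_1+ix_2)}(V_1-iV_2)\to a\quad\text{as }x\to\infty.
\end{equation}
Write $V_a^{(1)}(\cdot,k)=\nabla v$. Inside $\Omega$, replace $v$ by the $H^2(\Omega)$ solution of $A_2:D^2\widetilde v=0$ with the same boundary values. By \ref{P1} and density, the hypothesis $\p_\nu v_1=\p_\nu v_2$ holds for all $h\in H^{3/2}(\p\Omega)$. So the replacement leaves the normal derivative unchanged, and the new function lies in $H^2_{\rm loc}(\R^2)$. It is an entire solution for $A_2$, and its gradient still satisfies \eqref{eq:normalx}. Therefore
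\[
V_a^{(1)}(x,k)=V_a^{(2)}(x,k)\qquad\text{for all }x\notin\overline\Omega\text{ and all }a,k\in\C.
\]
Fix one such $x$ and differentiate in $k$. By \eqref{eq:k}, the common map $a\mapsto V^{(j)}_a(x,k)$ takes the same value at $T_k^{(1)}a$ and at $T_k^{(2)}a$. This map is injective by \eqref{eq:size}, so $T_k^{(1)}=T_k^{(2)}$. Lemma~\ref{lem:compare} gives $\sigma_1=\sigma_2=:\sigma$.

\smallskip
\emph{Step 3. $\Phi_1=\Phi_2$.} By (b), the imaginary and real parts of $\Psi_1-\Psi_2$ form a $(-\overline\sigma)$-pair. This pair is continuous and tends to zero at infinity, so it vanishes by Lemma~\ref{lem:liouville}. Hence $\Phi_1=\Phi_2$, and
\[
\tau_1=\overline\sigma\circ\Phi_1=\overline\sigma\circ\Phi_2=\tau_2.\qedhere
\]
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Homogeneity gives $DF(tM)=t^{m-1}DF(M)$ for $t>0$. We first note that admissible matrices have positive trace. Otherwise $\Gamma$, being symmetric and convex, would contain a point $(s,s)$ with $s\le0$. As it also contains $(1,1)$, it would contain $0$. Then $DF(0)=2^{m-1}DF(0)$, which is impossible because $DF(0)$ is positive definite and $m\ne1$.

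Let $u_1,u_2$ be the solutions of \eqref{eq:background}. By Lemma~\ref{lem:linearize} and Proposition~\ref{prop:linear}, there is a positive function $c$ such that
\[
DF(D^2u_1)=c\,DF(D^2u_2)=DF(tD^2u_2),\qquad t:=c^{1/(m-1)}.
\]
Since $DF$ is injective,
\[
D^2u_1=tD^2u_2\qquad\text{and hence}\qquad f_1=t^mf_2\quad\text{in }\overline\Omega.
\]
In particular $t\in C^\infty(\overline\Omega)$, and $t=1$ on $\p\Omega$.

The symmetric matrix
\[
N:=\cof D^2u_2=\begin{pmatrix}\p_{22}u_2&-\p_{12}u_2\\-\p_{12}u_2&\p_{11}u_2\end{pmatrix}
\]
has divergence-free rows, and so does $tN=\cof D^2u_1$. Hence $N\nabla t=0$. With $x$ the position vector, it follows that
\[
\dv\big((t-1)^2Nx\big)=2(t-1)\,x\cdot N\nabla t+(t-1)^2\tr N=(t-1)^2\Delta u_2.
\]
Since $t=1$ on $\p\Omega$, the divergence theorem gives
\begin{equation}\label{eq:final}
\int_\Omega(t-1)^2\,\Delta u_2\,dx=0.
\end{equation}
But $\Delta u_2>0$, because $u_2$ is admissible. Therefore $t\equiv1$, and $f_1=f_2$ in $\overline\Omega$.
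\end{proof}

\end{document}
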